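\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\epsilon}

\title{A Sharp $\ln\ln$ Threshold for Node-weighted\\ Steiner Problems with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bateni, Hajiaghayi and Liaghat~\cite{BHL} give an $O(\log h)$-approximation for
node-weighted prize-collecting Steiner forest with $h$ demands. The logarithm is
inherited from Set Cover, where it drops to a constant if one percent of the elements
may stay uncovered. We determine what happens to it in node-weighted network design.

Our main result is an LP rounding for node-weighted Steiner forest that connects each
demand with probability $1-\eps$ and has expected cost $\lambda+O(\sqrt\lambda)$ times
the LP value, where $\lambda=\ln\ln h+\ln(1/\eps)$. For constant $\eps$ this is
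exponentially smaller than the logarithmic guarantee. It is also tight, including the
leading constant. For every fixed $p\in(0,1)$, the best polynomial-time ratio for
connecting each demand with probability $p$ is $(p\pm o(1))\ln\ln h$, unless NP has
randomized quasi-polynomial algorithms. We prove a matching integrality gap as well.

As a consequence, prize-collecting Steiner forest has an
$O(\log\log h)$-approximation whenever the total penalty is within a polylogarithmic
factor of the LP value. Outliers also help online: if each demand may be rejected with
a small constant probability, the competitive ratio on $n$-vertex graphs falls from
$\Theta(\log^2n)$ to $O(\log n\log\log n)$.
\end{abstract}

\section{Introduction}
In many networks the expensive parts are the nodes: routers, relays or substations.
It is also common that a small share of the requests accounts for much of the cost,
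and that the designer is willing to turn some requests down. Prize-collecting, quota
and budgeted Steiner problems were introduced to model this choice~\cite{GMNS,MR,BHL}.

In \emph{node-weighted Steiner Forest} (SF) we are given an undirected graph $G=(V,E)$
on $n$ vertices, costs $c:V\to\mathbb R_{\ge0}$, and $h$ pairs of vertices called
\emph{demands}. A set $X\subseteq V$ \emph{connects} a demand if both endpoints lie in
one component of $G[X]$. We write $\OPT$ for the least cost of a set connecting all
demands, and $\LP\le\OPT$ for the value of the flow relaxation. \emph{Steiner Tree}
(ST) is the case in which the demands have a common endpoint. In
\emph{Prize-Collecting Steiner Forest} (PCSF), demand $i$ may be left unconnected at a
penalty $\pi_i$.

Klein and Ravi~\cite{KR} gave an $O(\log h)$-approximation for SF. Logarithmic bounds
relative to the LP were obtained for ST by Guha et al.~\cite{GMNS}, and for SF and PCSF
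by Chekuri et al.~\cite{CEV} and Bateni et al.~\cite{BHL}. See~\cite{KSS} for a
Lagrangian-preserving algorithm for trees, and~\cite{KLLY} for a recent approach based
on randomized rounding. These problems contain Set Cover, so a logarithmic loss is
unavoidable~\cite{Feige,DS}.

In Set Cover, however, the logarithm is spent on the last few elements. Covering each
element with probability $1-\eps$ costs only $\ln(1/\eps)$ times the LP value. The
standard analyses for node-weighted problems show no such saving. They pay $O(\OPT)$
to halve the number of components, and one may halve that number almost $\log h$ times
before a single demand is connected. We know of no published sublogarithmic
polynomial-time guarantee for connecting even half of the demands of an SF instance.
We determine this trade-off.

\begin{theorem}\label{thm:main}
Let $h\ge3$, $0<\eps\le\frac12$ and $\lambda=\ln\ln h+\ln(1/\eps)$.
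\begin{enumerate}[(i)]
\item Given an SF instance with at most $h$ demands, a randomized polynomial-time
algorithm finds a set $X$ that connects each demand with probability at least $1-\eps$
and satisfies
\[ \E\,c(X)\le\bigl(\lambda+O(\sqrt\lambda)\bigr)\LP . \]
\item If $h$ is large and $\eps\ge\exp(-(\ln h)^{1/3})$, there is an ST instance with
at most $h$ demands on which every random set with these connection probabilities has
expected cost at least $((1-\eps)\lambda-O(\ln\lambda))\LP$.
\item Fix $p\in(0,1)$. In polynomial time one can connect each demand with probability
at least $p$ at expected cost at most $(p+o(1))\ln\ln h\cdot\OPT$. For no fixed
$\eta>0$ can this be improved to $(1-\eta)\,p\ln\ln h\cdot\OPT$ for all large $h$, even
for ST, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{\mathrm{polylog}\,n})$.
\end{enumerate}
\end{theorem}

\subsection{Contributions and Techniques}
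\paragraph{Rounding with outliers.}
We sample every vertex once, at about $\lambda$ times its LP value. All other purchases
cost only $O(\sqrt\lambda)\LP$ in expectation.

The algorithm grows disks around terminals, as in~\cite{BHL}, through about $\log h$
doubling radii. Suppose that a constant part of the LP flow leaves a grown region
through vertices that are cheap compared with the radius. Then the region has absorbed
enough LP cost to pay for its growth, as a moat does in the edge-weighted
setting~\cite{AKR,GW}. Otherwise the expensive neighbors of the region carry almost a
unit of LP value. We call this set of neighbors a \emph{ticket}. The terminals of the
region sleep until a sampled vertex turns up in the ticket, and that vertex pays for
them at all radii up to its own cost. A terminal receives at most one ticket per
radius, and a ticket fails with probability about $e^{-\lambda}$. This is the source of
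the term $\ln\ln h$.

There are two difficulties. First, regions depend on the sample, so a ticket could be
correlated with the sample that is supposed to hit it. We reveal the sample in order of
increasing cost, which makes every new ticket consist of unrevealed vertices. Second,
joining the sampled vertices to each other could cost a constant multiple of the
sample, which would ruin the leading constant. We show that the relevant sampled
vertices lie in few components, with a bound that is \emph{independent of the sampling
rate}. A backward pass over the radii then buys at most two paths per component at
each radius.

\paragraph{Lower bounds.}
A doubly logarithmic barrier in this area was found by Kortsarz and Nutov~\cite{KN},
who proved $\Omega(\log\log n)$ hardness for the budgeted tree problem. Our lower
bounds compose a covering instance with itself along a tree. Recursive composition is
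a known way to amplify hardness (see, e.g.,~\cite{HK}). What we add is an accounting
that loses nothing in the leading constant.

\paragraph{Penalties, packing and online arrivals.}
If the total penalty of a PCSF instance is $M$ times its LP value, we obtain the ratio
$(1+o(1))(\ln M+\ln\ln h)$, and $M$ can always be replaced by $h$. This refines the
$O(\log h)$ bound of~\cite{BHL}. The rounding also has a cost-free form, which applies
to multicast with node capacities. Finally, online SF has a randomized
$O(\log^2n)$-competitive algorithm~\cite{BEV}, and this is optimal in polynomial time
unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{Korman}. We obtain
$O(\log n\,(\log\log n+\log\frac1\eps))$ with rejection probability $\eps$. We do not
know whether this online bound is tight.

Our doubly logarithmic bounds compare with solutions that serve most of the demand.
They do not cover budgeted problems, whose optimum may serve a tiny fraction of it.

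\subsection{Organization}
Section~\ref{sec:round} proves the upper bounds in Theorem~\ref{thm:main}.
Section~\ref{sec:pc} derives the prize-collecting and packing results, and
Section~\ref{sec:online} treats the online problem. The appendices prove the lower
bounds in Theorem~\ref{thm:main}.

\section{The Steiner Forest Problem with Outliers}\label{sec:round}

\subsection{Preliminaries}
We move each endpoint of each demand to a new leaf of cost zero attached to it. These
leaves are the \emph{terminals}, and the two terminals of a demand are \emph{mates}.
For a vector $x$ and a set $S$ we write $x(S)=\sum_{v\in S}x_v$. The set of vertices
outside $S$ with a neighbor in $S$ is $\Gamma(S)$.

A vector $x\in\mathbb R^V_{\ge0}$ is a \emph{fractional solution} if each demand, on
its own, can route one unit of flow under the vertex capacities $x$. Equivalently,
each demand has a random path $P$ between its terminals with
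\begin{equation}\label{eq:path}
\Pr[v\in P]\le x_v\qquad\text{for all }v\in V.
\end{equation}
The least cost of a fractional solution is $\LP$, and it can be computed in polynomial
time. Fix a fractional solution $x$ and let $C=\sum_vc(v)x_v$. If $C=0$, the vertices
of cost zero connect all demands. So assume $C>0$.

\paragraph{Cores and disks.}
The algorithm maintains a set $F$ of \emph{free} vertices, which contains the
terminals. Making a vertex free does not mean buying it. A \emph{core} of $F$ is a
component of $G[F]$. A terminal is \emph{open} in $F$ if its mate lies in another core.
The \emph{$F$-length} of a path is the total cost of its vertices outside $F$,
endpoints included. The \emph{disk} of radius $R$ around a terminal $s$ is the set of
vertices reachable from $s$ by a path of $F$-length at most $R$. A disk induces a
connected subgraph.

\paragraph{Scales and the sample.}
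There are two parameters, $\alpha>0$ and $\delta\in(0,\frac14]$. Put
\[
R_j=2^jC/h,\qquad V_{>j}=\{v:c(v)>R_j\},\qquad V_j=V_{>j-1}\setminus V_{>j},
\]
and let $L=\lfloor\log_2(h/\delta)\rfloor+1$. Then
\begin{equation}\label{eq:top}
\delta R_L>C\qquad\text{and}\qquad x(V_{>L})\le C/R_L<\delta .
\end{equation}
For $v\in V_{>0}$ let $N_v$ be independent Poisson variables with means $\alpha x_v$.
The \emph{sample} is $Z=\{v:N_v\ge1\}$, so $\E\,c(Z)\le\alpha C$. The algorithm uses
only $Z$. The multiplicities serve the analysis.\footnote{As usual, exponentials and
probabilities are evaluated to polynomially many bits. We ignore the resulting
exponentially small errors.}

\subsection{An algorithm for SF with outliers}
Every terminal is \emph{awake}, \emph{asleep} or \emph{dropped}. A sleeping terminal
holds a set of vertices, its ticket. A dropped terminal stays dropped.

\medskip
\noindent\textbf{Algorithm 1.} Let $F'_0$ be the set of terminals, all of them awake.

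\smallskip
\noindent\emph{Forward pass.} For $j=1,\dots,L$, stage $j$ has four steps.
\begin{enumerate}
\item \emph{Reveal.} Set $F_j=F'_{j-1}\cup(Z\cap V_j)$. Wake each sleeping terminal
whose ticket meets $Z\cap V_j$, and discard its ticket. Delete $V_j$ from the other
tickets.
\item \emph{Grow.} The \emph{centers} of the stage are the awake terminals that are
open in $F_j$. Let $F'_j$ be the union of $F_j$ and the disks of radius $2R_j$ around
the centers, all taken with respect to $F_j$.
\item \emph{Issue.} For each core $Q$ of $F'_j$ that contains an awake terminal open in
$F'_j$, let $H=\Gamma(Q)\cap V_{>j}$. If $x(H)\ge1-\delta$, put all such terminals of
$Q$ to sleep with ticket $H$. Otherwise call $Q$ a \emph{paying core} of stage $j$.
\item \emph{Drop.} Drop each sleeping terminal whose ticket $H$ has $x(H)<\delta$.
\end{enumerate}

\noindent\emph{Backward pass.} Set $Y=Z$. For $j=L,\dots,1$, add to $Y$ the set given
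by Lemma~\ref{lem:repair} below. Output $X=Y\cup F'_0$.
\medskip

A demand \emph{survives} if neither of its terminals is dropped. Two facts follow
directly from the description.
\begin{enumerate}[(F1)]
\item Stages $1,\dots,j$ are determined by $Z\cap(V_1\cup\dots\cup V_j)$. They are
therefore independent of the variables $N_v$ with $v\in V_{>j}$.
\item A ticket $H$ held at the start of stage $j$ satisfies $H\subseteq V_{>j-1}$ and
$x(H)\ge\delta$. Each of its vertices has a neighbor in the core that issued it, which
is a connected subset of $F_j$ containing the holder.
\end{enumerate}

We first show that paying cores are paid for by the LP. Let $p_j$ be the number of
paying cores of stage $j$.

\begin{lemma}\label{lem:pay}
For every sample, $\sum_{j=1}^LR_jp_j\le C/\delta$, and $F'_L$ connects all surviving
demands.
\end{lemma}
\begin{proof}
Let $Q$ be a paying core of stage $j$, and let $s\in Q$ be awake and open in $F'_j$.
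Then $s$ was also open in $F_j$, so it was a center and its disk lies in $Q$. Follow
the random path $P$ of~\eqref{eq:path} from $s$ to its mate. Let $v$ be its first
vertex outside $Q$.

Since $v\in\Gamma(Q)$ and $x(\Gamma(Q)\cap V_{>j})<1-\delta$, we have $c(v)\le R_j$
with probability more than $\delta$. As $v$ is outside the disk of $s$, the part of $P$
from $s$ to $v$ has $F_j$-length more than $2R_j$. So whenever $c(v)\le R_j$, the
vertices of $P$ in $Q\setminus F_j$ cost more than $R_j$. Taking the expectation over
$P$ gives
\[ \sum_{u\in Q\setminus F_j}c(u)x_u\ge\delta R_j . \]
The sets $Q\setminus F_j\subseteq F'_j\setminus F_j$ are disjoint over all stages and
paying cores. Summing proves the inequality.

By~\eqref{eq:top}, stage $L$ has no paying core and issues no ticket. So no awake
terminal is open in $F'_L$. Also by~\eqref{eq:top}, its last step drops every terminal
that is still asleep. Hence the terminals of a surviving demand end up awake and in
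one core of $F'_L$. \qed
\end{proof}

\begin{lemma}\label{lem:drop}
Each terminal is dropped with probability at most $Le^{-(1-2\delta)\alpha}$.
\end{lemma}
\begin{proof}
Condition on stages $1,\dots,j$, and suppose that terminal $s$ receives the ticket $H$
in stage $j$. Let $k$ be the least index with $x(H\cap V_{>k})<\delta$. Then
$j<k\le L$ and $x(H\setminus V_{>k})>1-2\delta$. While it holds this ticket, $s$ cannot
be dropped before the last step of stage $k$. It wakes before that step if $Z$ meets
$H\setminus V_{>k}$.

The set $H\setminus V_{>k}$ is fixed by the conditioning and lies in $V_{>j}$. By~(F1),
$Z$ misses it with conditional probability at most $e^{-(1-2\delta)\alpha}$. A union
bound over $j$ finishes the proof. \qed
\end{proof}

Call a terminal \emph{marked} in stage $j$ if it is a center of that stage, or if after
Step~1 it is asleep with a ticket that meets $Z$. Marks depend on the whole sample, and
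only the backward pass uses them. Let $n_j$ be the number of components of
$G[F_j\cup Z]$ that contain a terminal marked in stage $j$. The next bound does not
involve $\alpha$.

\begin{lemma}\label{lem:count}
$\E\sum_{j=1}^LR_jn_j\le7C/\delta$.
\end{lemma}
\begin{proof}
We have $R_1n_1\le R_1\cdot2h=4C\le C/\delta$. For $j\ge2$ we show that
\begin{equation}\label{eq:nj}
\E\,n_j\le\E\,p_{j-1}+x(V_{>j-1})/\delta .
\end{equation}
A marked terminal that is awake at the start of stage $j$ is a center. It was then
open in $F'_{j-1}$ and was not put to sleep, so it lies in a paying core of stage
$j-1$. Such terminals occupy at most $p_{j-1}$ components.

Every other marked terminal starts stage $j$ with a ticket that meets $Z$. Condition on
stages $1,\dots,j-1$. Let $U$ be the union of all tickets held at the start of stage
$j$. For each $v\in U$ fix one of these tickets $H_v$ that contains $v$. By~(F2), the
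sampled vertices of a ticket lie in the same component of $G[F_j\cup Z]$ as its holder.
It therefore suffices to count the components $K$ that meet $U\cap Z$.

Let $K$ be such a component and let $v\in K\cap U\cap Z$. Then
$H_v\cap Z\subseteq K\cap U$, so $N(H_v)\le N(K\cap U)$. Hence
\[
1=\sum_{v\in K\cap U\cap Z}\frac{N_v}{N(K\cap U)}
\le\sum_{v\in K\cap U\cap Z}\frac{N_v}{N(H_v)} .
\]
The number of these components is thus at most $\sum_{v\in U}N_v/N(H_v)$, where
$0/0=0$. By~(F1) and~(F2), the conditioning does not change the law of the variables in
this sum. Given $N(H_v)=m>0$, the variable $N_v$ is binomial with mean $mx_v/x(H_v)$.
So
\[ \E\,\frac{N_v}{N(H_v)}\le\frac{x_v}{x(H_v)}\le\frac{x_v}{\delta}, \]
which proves~\eqref{eq:nj}.

By Lemma~\ref{lem:pay}, $\sum_{j\ge2}R_jp_{j-1}\le2C/\delta$. A vertex $v$ belongs to
$V_{>j-1}$ only if $R_j<2c(v)$, and these radii sum to less than $4c(v)$. Hence
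$\sum_jR_j\,x(V_{>j-1})\le4C$. The three contributions add up to $7C/\delta$. \qed
\end{proof}

The backward pass replaces the disks of each stage by a few paths. The count below is a
version of the degree argument of Goemans and Williamson~\cite{GW}.

\begin{lemma}\label{lem:repair}
Suppose that $Y\supseteq Z$ and that $Y\cup F'_j$ connects all surviving demands. In
polynomial time one can find a set $A$ with $c(A)\le8R_jn_j$ such that
$Y\cup A\cup F_j$ connects all surviving demands.
\end{lemma}
\begin{proof}
Let $W=Y\cup F_j$. Form an auxiliary graph whose nodes are the components of $G[W]$.
A node is marked if it contains a terminal marked in stage $j$. Since
$W\supseteq F_j\cup Z$, at most $n_j$ nodes are marked. Join two nodes if at least one
of them is marked and $G$ has a path of $W$-length at most $4R_j$ between them.

Consider a surviving demand that $W$ does not connect. Its terminals are open in $F_j$.
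After Step~1, each of them is either a center or asleep. In the second case it wakes
later, because it is never dropped, so its ticket meets $Z$. Both terminals are
therefore marked.

We claim that their nodes are connected in the auxiliary graph. Map each
$u\in Y\cup F'_j$ to a node as follows. If $u\in W$, take its own component. Otherwise
$u$ lies in a disk of stage $j$, and we take the component of the center of that disk.
This node is marked and reaches $u$ by a path of $W$-length at most $2R_j$. It follows
that adjacent vertices of $Y\cup F'_j$ are mapped to equal or adjacent nodes. A path
between the two terminals in $G[Y\cup F'_j]$ thus gives the required walk.

Take a spanning forest of the auxiliary graph, and repeatedly delete unmarked nodes of
degree at most one. This preserves the connections among marked nodes. Root each
remaining tree at a marked node. Every remaining unmarked node has a child, and that
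child is marked because no edge joins two unmarked nodes. So at most $n_j$ unmarked
nodes remain, and the forest has at most $2n_j$ edges. Let $A$ consist of the vertices
outside $W$ on the corresponding paths. \qed
\end{proof}

\begin{theorem}\label{thm:round}
Algorithm 1 has expected cost at most $(\alpha+56/\delta)\,C$. It fails to connect any
given demand with probability at most $2Le^{-(1-2\delta)\alpha}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pay}, the hypothesis of Lemma~\ref{lem:repair} holds for $j=L$. Since
$Y\supseteq Z$, we have $Y\cup F_j=Y\cup F'_{j-1}$. So the conclusion for $j$ is the
hypothesis for $j-1$, and in the end $X$ connects all surviving demands.
Lemma~\ref{lem:drop} now gives the probability bound. Terminals cost nothing, so
$c(X)\le c(Z)+8\sum_jR_jn_j$, and Lemma~\ref{lem:count} gives the cost bound. \qed
\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{thm:main}]
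For (i), take an optimal $x$ and set
\[
\delta=\min\{\tfrac14,\lambda^{-1/2}\},\qquad\alpha=\frac{\ln(2L/\eps)}{1-2\delta}.
\]
The failure probability is at most $\eps$. Since $L=O(\ln h+\ln(2+\lambda))$, we have
$\ln(2L/\eps)\le\lambda+O(\ln(2+\lambda))$. Together with $1/(1-2\delta)\le1+4\delta$,
this gives $\alpha+56/\delta\le\lambda+O(\sqrt\lambda)$.

For (iii), let $h$ be large and apply (i) with $\eps=1/\ln\ln h$, so that
$\lambda=(1+o(1))\ln\ln h$. Output the resulting set with probability $p/(1-\eps)$, and
the empty set otherwise. \qed
\end{proof}

\begin{remark}
A terminal can wake only in a stage with $V_j\ne\emptyset$. If the costs take $q$
distinct values, it receives at most $q+1$ tickets, and $q+1$ can replace $L$ in
Lemma~\ref{lem:drop}. The ratio becomes $O(\log(q/\eps))$. So the term $\ln\ln h$ is
caused by the number of cost scales.
\end{remark}

\section{The Prize-Collecting and Packing Problems}\label{sec:pc}

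\subsection{Penalties}
The LP for PCSF minimizes $\sum_vc(v)x_v+\sum_i\pi_iz_i$ over $x,z\ge0$ such that
demand $i$ can route $1-z_i$ units of flow under the capacities $x$. Let $\Lambda$ be
its value, which we may assume is positive, and let $\Pi=\sum_i\pi_i\ge\Lambda$.

\begin{theorem}
Let $h\ge3$, $M=\min\{h,\Pi/\Lambda\}$ and $\mu=\ln M+\ln\ln h$. In expected polynomial
time one can find a PCSF solution of expected value at most
$(\mu+O(\sqrt\mu))\Lambda$.
\end{theorem}
\begin{proof}
Let $(x,z)$ be optimal and let $\gamma=\min\{\frac12,\mu^{-1/2}\}$. Pay the penalties
of the demands with $z_i>\gamma$. They total at most $\Lambda/\gamma$. For the other
demands, $x/(1-\gamma)$ is a fractional solution of cost at most $(1+2\gamma)\Lambda$,
and we apply Theorem~\ref{thm:main}(i) to them.

If $M=\Pi/\Lambda$, use $\eps=1/(2M)$. The expected additional penalty is at most
$\Lambda/2$. If $M=h$, use $\eps=1/(h\ln h)$ and repeat until all these demands are
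connected. A run succeeds with probability at least $1-1/\ln h$, so conditioning on
success multiplies the expected cost by at most $1+O(1/\ln h)$. In both cases the
expected vertex cost is at most $(\mu+O(\sqrt\mu))\Lambda$. \qed
\end{proof}

The solution we compare with may itself have outliers.

\begin{corollary}
Suppose that some set of cost $B$ connects all but $\eps h$ demands. In polynomial time
one can find a set of expected cost $O(\lambda)B$ that leaves at most $3\eps h$ demands
unconnected in expectation.
\end{corollary}
\begin{proof}
In the LP above, minimize the vertex cost subject to $\sum_iz_i\le\eps h$. The value is
at most $B$. At most $2\eps h$ demands have $z_i>\frac12$, and $2x$ is a fractional
solution for the others. Apply Theorem~\ref{thm:main}(i) to them. \qed
\end{proof}

\subsection{Node capacities}
Let $\beta=\lambda+O(\sqrt\lambda)$ be the ratio in Theorem~\ref{thm:main}(i).

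\begin{corollary}\label{cor:pack}
For every fractional solution $x$ there is a random set $X$ that connects each demand
with probability at least $1-\eps$ and has $\Pr[v\in X]\le\beta x_v$ for all $v$.
\end{corollary}
\begin{proof}
The vectors $(\Pr[v\in X])_{v\in V}$ of random sets with these connection probabilities
form a polytope $\mathcal P$. Suppose $\beta x\notin\mathcal P+\mathbb R^V_{\ge0}$. A
separating hyperplane gives costs $c\ge0$ with $c\cdot m>\beta\,c\cdot x$ for all
$m\in\mathcal P$. This contradicts Theorem~\ref{thm:main}(i). \qed
\end{proof}

For example, let $x$ be node capacities under which a source can send a unit flow to
each of $h$ receivers separately. Take $\eps=1/\ln\ln h$ and divide the probabilities
in Corollary~\ref{cor:pack} by $\beta$. We obtain a fractional packing of trees through
the source that respects the capacities. \emph{Every} receiver lies in trees of total
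weight at least $(1-o(1))/\ln\ln h$. An erasure code at the source turns such a packing
into a common rate, with no coding at inner nodes (cf.~\cite{CFS}). Packings of trees
that each reach all receivers can lose a factor $\Omega(\log h)$, by the integrality
gap of Set Cover.

\section{The Online Problem}\label{sec:online}
Now the graph is known, the demands arrive one at a time from an oblivious adversary,
and purchases are irrevocable. We combine disjoint balls and online covering, in the
spirit of~\cite{NPS,HLP,BEV}, with the multiplicative update of Alon et
al.~\cite{AAABN}. The saving comes from the fact that each demand depends on only
$O(\log n)$ covering constraints.

\begin{theorem}
For $0<\eps\le\frac12$ there is a polynomial-time online algorithm that connects each
demand on arrival with probability at least $1-\eps$ and has expected cost
$O(\log n\,(\log\log n+\log\frac1\eps))\,\OPT$.
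\end{theorem}
\begin{proof}
Attach one zero-cost leaf to every vertex in advance, use these leaves as terminals,
and let $n$ count them too. We may ignore repeated demands, so there are fewer than
$n^2$. Let $d(u,v)$ be the least cost of the interior of a path from $u$ to $v$. The
triangle inequality holds whenever the middle point is a terminal.

\emph{The algorithm.} Let demand $(s,t)$ arrive and let $D=d(s,t)$. If $D=0$, buy a
path of cost zero. Otherwise its \emph{scales} are the powers of two in $[D/n^2,D]$.
There are at most $2\log_2n+1$ of them. For each endpoint and each scale $R$, assign
the endpoint to an existing \emph{site} of scale $R$ within distance $R$. If there is
none, the endpoint becomes a new site of scale $R$ and is assigned to itself. The
ticket of a site $a$ of scale $R$ is
\[ H_a=\{v:\ c(v)>R/4,\ d(a,v)\le R/4\}. \]
Each site has a variable $y_a$. For $c(v)>0$ define
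\[ x_v=\frac1n\Bigl(\exp\Bigl(\sum_{a:\,v\in H_a}y_a/c(v)\Bigr)-1\Bigr). \]
When $a$ is created, raise $y_a$ from zero until $y_a=R$ or $x(H_a)\ge1$. None of this
uses randomness.

Let $\alpha=\ln((4\log_2n+2)/\eps)$, and give each vertex an independent exponential
threshold $\theta_v$ of mean one. Buy $v$ and add it to $Z$ as soon as
$\alpha x_v\ge\theta_v$. If $y_a=R$, the \emph{anchor} of $a$ is $a$ itself. Otherwise
it is a vertex of $Z\cap H_a$, if there is one at that time. A site has no anchor with
probability at most $e^{-\alpha}$.

Reject the demand if one of its sites has no anchor. This has probability at most
$\eps$. Otherwise list $s$, the anchors for $s$ by increasing scale, the anchors for
$t$ by decreasing scale, and $t$. Buy a shortest path between any two consecutive
entries that are not yet connected.

\emph{Cost in terms of $y$.} Let $y^*=\sum_ay_a$. While $y_a$ rises, $\sum_vc(v)x_v$
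rises at rate $\sum_{v\in H_a}(x_v+1/n)\le2$. So $\E\,c(Z)\le2\alpha y^*$.

The first and last paths of a demand cost $O(D/n^2)$, which is $O(\OPT)$ over all
demands. Any other path joins an anchor of some scale $R$ to one of scale $R$ or $2R$,
and costs $O(R)$. Let $A_R$ be the final set of anchors of scale $R$. The pairs joined
in this way form a forest on $A_R\cup A_{2R}$. So these paths cost
$O(\sum_RR|A_R|)$ in total. A vertex of $Z$ is an anchor only at scales $R<4c(v)$,
which gives $\sum_RR|A_R|\le y^*+8c(Z)$. The expected cost is thus
$O(\alpha y^*+\OPT)$.

\emph{Bounding $y^*$.} Let $X^*$ be an optimal solution. We always have $x_v\le1$, so
$\sum_{a:v\in H_a}y_a\le c(v)\ln(n+1)$. Hence the sites whose tickets meet $X^*$
contribute at most $\ln(n+1)\,\OPT$.

Let $a$ be a site of scale $R$ whose ticket misses $X^*$. The set $X^*$ contains a path
from $a$ of cost at least $R$. Take its shortest prefix of cost more than $R/4$. The
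last vertex $v$ of this prefix has $d(a,v)\le R/4$ and is not in $H_a$. So
$c(v)\le R/4$, and the prefix costs at most $R/2$. Sites of scale $R$ are more than $R$
apart, so their prefixes are disjoint. There are therefore at most
$\min\{n,4\,\OPT/R\}$ such sites, each with $y_a\le R$. Summing over the powers of two
$R\le\OPT$ gives $O(\log n)\OPT$. Thus $y^*=O(\log n)\OPT$. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} A.~Agrawal, P.~Klein, R.~Ravi. When trees collide: an approximation
algorithm for the generalized Steiner problem on networks. SIAM J. Comput., 1995.
\bibitem{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, J.~Naor. A general
approach to online network optimization problems. ACM Trans. Algorithms, 2006.
\bibitem{BHL} M.~Bateni, M.~Hajiaghayi, V.~Liaghat. Improved approximation algorithms
for (budgeted) node-weighted Steiner problems. arXiv:1304.7530, 2013.
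\bibitem{BEV} S.~Borst, M.~Eli\'a\v{s}, M.~Venzin. Stronger adversaries grow cheaper
forests: online node-weighted Steiner problems. SODA 2025.
\bibitem{CEV} C.~Chekuri, A.~Ene, A.~Vakilian. Prize-collecting survivable network
design in node-weighted graphs. APPROX 2012.
\bibitem{CFS} C.~Chekuri, C.~Fragouli, E.~Soljanin. On average throughput and alphabet
size in network coding. IEEE Trans. Inform. Theory, 2006.
\bibitem{DS} I.~Dinur, D.~Steurer. Analytical approach to parallel repetition.
STOC 2014.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
J. ACM, 1998.
\bibitem{GW} M.~Goemans, D.~Williamson. A general approximation technique for
constrained forest problems. SIAM J. Comput., 1995.
\bibitem{GMNS} S.~Guha, A.~Moss, J.~Naor, B.~Schieber. Efficient recovery from power
outage. STOC 1999.
\bibitem{HLP} M.~Hajiaghayi, V.~Liaghat, D.~Panigrahi. Online node-weighted Steiner
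forest and extensions via disk paintings. SIAM J. Comput., 2017.
\bibitem{HK} E.~Halperin, R.~Krauthgamer. Polylogarithmic inapproximability. STOC 2003.
\bibitem{KR} P.~Klein, R.~Ravi. A nearly best-possible approximation algorithm for
node-weighted Steiner trees. J. Algorithms, 1995.
\bibitem{KSS} J.~K\"onemann, S.~Sadeghian, L.~Sanit\`a. An LMP
$O(\log n)$-approximation algorithm for node weighted prize collecting Steiner tree.
FOCS 2013.
\bibitem{Korman} S.~Korman. On the use of randomization in the online set cover
problem. M.Sc. thesis, Weizmann Institute of Science, 2004.
\bibitem{KN} G.~Kortsarz, Z.~Nutov. Approximating some network design problems with
node costs. APPROX 2009.
\bibitem{KLLY} J.~Koutsoutis, J.~Lerner, R.~Levin, J.~Yu. Stochastic gradient meets
randomized rounding: new algorithms for node-weighted Steiner problems.
arXiv:2608.06807, 2026.
\bibitem{MR} A.~Moss, Y.~Rabani. Approximation algorithms for constrained node weighted
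Steiner tree problems. SIAM J. Comput., 2007.
\bibitem{NPS} J.~Naor, D.~Panigrahi, M.~Singh. Online node-weighted Steiner tree and
related problems. FOCS 2011.
\end{thebibliography}

\appendix

\section{Integrality Gap for Steiner Tree with Outliers}\label{sec:gap}
Both lower bounds use one construction. Let $\mathcal S$ be a family of sets covering a
universe $U$ of $m$ elements. Let $k>0$, and let $\ell\ge1$ be an integer. The graph
$G_\ell$ has a \emph{hub} of cost zero for each word over $U$ of length at most $\ell$.
For each word $w$ of length $i<\ell$ and each $S\in\mathcal S$, it has a vertex $(w,S)$
of cost $1/(km^i)$. This vertex is adjacent to the hub $w$ and to the hubs $we$ with
$e\in S$. The root is the empty word. The $m^\ell$ demands join the root to the words
of length $\ell$.

A cover of size at most $k$, used below every hub, gives a solution of cost at most
$\ell$. In the same way, a fractional cover of value at most $k$ gives $\LP\le\ell$.

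For a subfamily $\mathcal A\subseteq\mathcal S$, let $b(\mathcal A)=|\mathcal A|/k$,
and let $u(\mathcal A)$ be the fraction of $U$ that it leaves uncovered. Consider a
vertex set $X$, which we may assume contains all hubs. Call a hub \emph{reached} if $X$
connects it to the root, and put $\mathcal A_w=\{S:(w,S)\in X\}$. The hub $w$ separates
its descendants from the rest of the graph. So $we$ is reached exactly when $w$ is
reached and $\mathcal A_w$ covers $e$.

\begin{lemma}\label{lem:compose}
Let $X$ be a random set that connects an expected fraction at least $p$ of the demands.
Give each pair $(X,w)$, where $w$ is a reached hub with $|w|<\ell$, the weight
$\Pr[X]\,m^{-|w|}$. The total weight is at least $p\ell$. For a pair drawn in
proportion to these weights,
\[
\E\,b(\mathcal A_w)\le\frac{\E\,c(X)}{p\ell},\qquad
\E\,u(\mathcal A_w)\le\frac{1-p}{p\ell},
\]
where $\E\,c(X)$ refers to the original law of $X$.
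\end{lemma}
\begin{proof}
Let $a_i$ be the expected fraction of words of length $i$ that are reached. Then
$1=a_0\ge\dots\ge a_\ell\ge p$, so the total weight $\sum_{i<\ell}a_i$ is at least
$p\ell$. The vertices $(w,S)$ in $X$ cost $m^{-|w|}b(\mathcal A_w)$, so the weighted
sum of $b$ is at most $\E\,c(X)$. The weighted sum of $u$ is
$\sum_{i<\ell}(a_i-a_{i+1})\le1-p$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
Let $r=\lceil\lambda^2\rceil+1$. The elements are the $r$-subsets of
$\{1,\dots,r^2\}$. For each $i\le r^2$ there is one set, consisting of the elements
that contain $i$. Weight $1/r$ on every set is a fractional cover of value $k=r$. A
subfamily of $br$ sets leaves uncovered the fraction
\[
\binom{r^2-br}{r}\Big/\binom{r^2}{r}\ \ge\
g(b):=\max\Bigl\{0,\,1-\frac b{r-1}\Bigr\}^r .
\]

We have $\ln m\le2r\ln r=O(\lambda^2\ln\lambda)$, which is $o(\ln h)$ by the assumption
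on $\eps$. Take $\ell=\lfloor\ln h/\ln m\rfloor$, so that there are at most $h$
demands. The number $\nu=\ln((1-\eps)\ell/\eps)$ then satisfies
$\lambda-O(\ln\lambda)\le\nu\le\lambda$, and it is positive for large $h$.

Apply Lemma~\ref{lem:compose} with $p=1-\eps$, and let $\bar b=\E\,b(\mathcal A_w)$.
The function $g$ is convex, so $g(\bar b)\le\E\,u(\mathcal A_w)\le e^{-\nu}$. Hence
\[
\bar b\ \ge\ (r-1)\bigl(1-e^{-\nu/r}\bigr)\ \ge\ \nu-\frac\nu r-\frac{\nu^2}{2r}\ \ge\ \nu-2 .
\]
Therefore $\E\,c(X)\ge(1-\eps)(\nu-2)\ell$, while $\LP\le\ell$. \qed
\end{proof}

\section{Hardness of Steiner Tree with Outliers}
We use the theorem of Dinur and Steurer~\cite{DS}: for every fixed $\gamma>0$, it is
NP-hard to approximate Set Cover on $m_0$ elements within $(1-\gamma)\ln m_0$.

\begin{proof}[of the lower bound in Theorem~\ref{thm:main}(iii)]
Suppose that an algorithm achieves the ratio $(1-\eta)\,p\ln\ln h$ for all large $h$,
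where $0<\eta<1$. Take a Set Cover instance with a large number $m_0$ of elements, and
guess its optimum $k$. Put
\[ \ell=\lceil(\ln m_0)^{2/\eta}\rceil,\qquad K=\frac8{\eta p}. \]
We cover the elements in rounds.

Suppose that $m\ge2$ elements remain. Build $G_\ell$ on these elements and run the
algorithm. The instance has quasi-polynomial size, $\OPT\le\ell$, and
$h=m^\ell\ge2^\ell$ demands. By the choice of $\ell$,
\[ \ln\ln h\le\ln\ell+\ln\ln m_0\le(1+\eta/2)\ln\ell . \]
Lemma~\ref{lem:compose} gives $\E\,b\le(1-\eta/2)\ln\ell$ and $\E\,u\le1/(p\ell)$.

Call a subfamily \emph{good} if $b\le(1-\eta/4)\ln\ell$ and $u\le K/\ell$. By Markov's
inequality, the first condition fails with probability at most
$(1-\eta/2)/(1-\eta/4)\le1-\eta/4$, and the second with probability at most $\eta/8$.
So the pairs $(X,w)$ with $\mathcal A_w$ good have total weight at least
$p\ell\eta/8$. The pairs belonging to one outcome $X$ have weight at most
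$\ell\Pr[X]$. Hence a run contains a good subfamily with probability at least
$p\eta/8$. We inspect all hubs, and $O(\log m_0)$ runs find a good subfamily with
probability at least $1-m_0^{-2}$. Add it to the cover and start the next round.

Each round multiplies the number of uncovered elements by at most $K/\ell$. A last
single element needs one more set. With high probability the cover therefore has size
at most
\[
1+\Bigl(\frac{\ln m_0}{\ln(\ell/K)}+1\Bigr)\Bigl(1-\frac\eta4\Bigr)k\ln\ell
=\Bigl(1-\frac\eta4+o(1)\Bigr)k\ln m_0 .
\]
The procedure runs in randomized quasi-polynomial time. By~\cite{DS}, this implies
$\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{\mathrm{polylog}\,n})$. \qed
\end{proof}

\end{document}
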